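\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[final]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{N-1}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\dif}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[The fractional H\'enon equation]{The sharp existence range for the fractional H\'enon problem and Liouville theorems beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $(-\Delta)^su=|x|^\alpha u^p$ in dimension $N\geq2$. We prove that the Dirichlet problem on the unit ball has a bounded solution if and only if
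\[
p<p_\alpha:=\frac{N+2s+2\alpha}{N-2s}\qquad\text{and}\qquad(1-2s)p<1+2s .
\]
Hence Ni's existence theorem for the H\'enon equation fails for $s<1/2$ and large $\alpha$. In $\R^N$, a solution with $p=p_\alpha$ exists if and only if $(1-2s)\alpha<2s(N-1)$. When this condition is violated there is no radial solution for any $p>1$, and no solution at all for $p$ up to an explicit exponent $\bar p\geq p_\alpha$, which is infinite if $s$ is small. The proofs combine Pohozaev identities with a radial estimate and a factorisation of the Green function.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $N\geq2$, $s\in(0,1)$, $\alpha>0$ and $p>1$. We are concerned with the fractional H\'enon problem
\begin{equation}\tag{$\mathcal P$}\label{P}
\left\{\begin{array}{ll}
(-\Delta)^s u=|x|^\alpha u^p & \text{in } B,\\
u>0 & \text{in } B,\\
u=0 & \text{in }\R^N\setminus B,
\end{array}\right.
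\end{equation}
on the unit ball $B\subset\R^N$, and with its counterpart on the whole space,
\begin{equation}\tag{$\mathcal E$}\label{E}
(-\Delta)^s u=|x|^\alpha u^p,\qquad u>0\qquad\text{in }\R^N .
\end{equation}
A solution of \eqref{P} is a bounded weak solution. A solution of \eqref{E} is a locally bounded distributional solution with $\int u(1+|x|)^{-N-2s}\dif x<\infty$; no further condition at infinity is imposed.

For $s=1$ the equation goes back to H\'enon's model of spherical stellar systems \cite{Henon}. Its solvability is decided by one number, namely the value at $s=1$ of
\[
p_\alpha=\frac{N+2s+2\alpha}{N-2s}.
\]
Ni \cite{Ni} used a pointwise estimate for radial functions to solve the Dirichlet problem for every $p<p_\alpha$, and Pohozaev's identity rules out $p\geq p_\alpha$. Thus any power can be handled by taking $\alpha$ large. In $\R^N$, $N\geq3$, radial solutions exist for all $p\geq p_\alpha$, while there is no solution for $p<p_\alpha$; see \cite{PS,DQ}, and \cite{OAI} for the recent extension to systems. Symmetry cannot be taken for granted in either setting: groundstates on the ball are nonradial for large $\alpha$ \cite{SSW}, and \eqref{E} with $s=1$ and $p=p_\alpha$ has nonradial solutions for every $\alpha>2$ \cite{Le}.

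Part of this picture is known to persist for all $s\in(0,1)$. Problem \eqref{P} has no solution if $p\geq p_\alpha$ \cite{FW,RS2}, and \eqref{E} has no solution if $1<p<p_\alpha$ \cite{DQ,BQ}. The existence theory is less complete. For $s>1/2$ radial functions in $H^s$ obey a pointwise estimate \cite{CO}, and Ni's theorem carries over \cite{SW}. For $s\leq1/2$ that estimate is false. Its integral substitute, Rubin's inequality \cite{Rubin} (see also \cite{BGMMV}), gives compactness only below the critical exponent of dimension one,
\[
p_*=\frac{1+2s}{1-2s}\quad\text{if }s<\tfrac12,\qquad p_*=+\infty\quad\text{if }s\geq\tfrac12 .
\]
The same restriction affects the variational construction of a radial solution of \eqref{E} with $p=p_\alpha$, due to Barrios and Quaas \cite{BQ}. Note that $p_\alpha<p_*$ if and only if $\alpha<\alpha_*$, where
\[
\alpha_*=\frac{2s(N-1)}{1-2s}\quad\text{if }s<\tfrac12,\qquad\alpha_*=+\infty\quad\text{if }s\geq\tfrac12 .
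\]
For $p>p_\alpha$, radial solutions of \eqref{E} are constructed in \cite{HIK} under a Joseph--Lundgren type condition.

Two questions are therefore left by these works when $s<1/2$. Is \eqref{P} solvable for $p_*\leq p<p_\alpha$? Is $p_\alpha$ the optimal Liouville exponent for \eqref{E} when $\alpha\geq\alpha_*$? As far as we know both have remained open, even for radial solutions. We answer both in the negative, with no symmetry assumption.

\subsection*{Notation.}
We set $\nu=\frac{N-2s}2$ and denote by $\dif\omega$ the uniform probability measure on $\Sph$. We write $x=e^{-t}\omega$, which identifies $\R^N\setminus\{0\}$ with $\cC=\R\times\Sph$ and $B\setminus\{0\}$ with $\cC_+=(0,\infty)\times\Sph$. With a solution $u$ we associate
\begin{equation}\label{vF}
v=e^{-\nu t}u,\qquad F=e^{-(\nu+2s+\alpha)t}u^p=e^{-\beta t}v^p,\qquad\beta=\nu(p_\alpha-p).
\end{equation}
The Laplace transform is $\hat w(z)=\int e^{-z\tau}w(\tau)\dif\tau$. For $w\in L^1(0,\infty)$ we put
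\[
T_w\phi(\sigma)=\int_0^\infty w(\tau)\phi(\sigma+\tau)\dif\tau ,
\]
so that $T_{w_1}T_{w_2}=T_{w_1*w_2}$. The constants $c,C>0$ may depend on $N,s,\alpha,p$ and on the solution under consideration.

\subsection*{Main results}
Our first theorem settles the solvability of \eqref{P}.

\begin{thm}[Sharp existence range]\label{thmball}
Problem \eqref{P} has a solution if and only if $p<\min\{p_\alpha,p_*\}$. In that case it has a radial solution.
\end{thm}

So for $s<1/2$ the weight enlarges the existence range only until $\alpha$ reaches $\alpha_*$. The same threshold governs the critical equation in $\R^N$.

\begin{thm}[The critical equation]\label{thmcrit}
Let $p=p_\alpha$. Then \eqref{E} has a solution if and only if $\alpha<\alpha_*$. In that case it has a radial solution with $u\leq C(1+|x|)^{2s-N}$.
\end{thm}

For $\alpha\geq\alpha_*$ nonexistence extends to supercritical powers. Given $s<1/2$, set
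\[
\kappa_*=\frac{N-2s}{1-2s}=N+\alpha_*,\qquad\kappa_0=\sqrt{N^2+4-4s^2},
\]
and
\[
\bar p=p_\alpha+\frac{\kappa_0}{\kappa_*-\kappa_0}\,(p_\alpha-p_*)\quad\text{if }\kappa_*>\kappa_0,\qquad\bar p=+\infty\quad\text{if }\kappa_*\leq\kappa_0 .
\]

\begin{thm}[Liouville theorems beyond $p_\alpha$]\label{thmliou}
Let $s<1/2$ and $\alpha\geq\alpha_*$.
\begin{enumerate}
\item[(i)] Equation \eqref{E} has no radial solution, whatever the value of $p>1$.
\item[(ii)] Equation \eqref{E} has no solution if $1<p\leq\bar p$.
\end{enumerate}
\end{thm}

\begin{remark}
The condition $\kappa_*\leq\kappa_0$ holds in every dimension for small $s$, for instance for $N=2$, $s\leq1/5$ and for $N=3$, $s\leq1/10$. For such $s$, equation \eqref{E} has a solution for \emph{some} $p>1$ if and only if $\alpha<\alpha_*$. For the other values of $s<1/2$ we obtain this equivalence in the radial class only, and nonradial solutions with $p>\bar p$ are not excluded.
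\end{remark}

\begin{remark}
The new statements are the nonexistence results for $p_*\leq p<p_\alpha$ in $B$ and for $p\geq p_\alpha$ in $\R^N$. We claim no novelty for the existence statements. Short proofs are included so that both sides of each threshold can be checked here.
\end{remark}

A related local problem is studied by Mercuri and Moreira dos Santos \cite{MM}. They rewrite Pohozaev's identity so that the weight produces a term of known sign plus a remainder. They then control the remainder by Ni's radial inequality, which leads to Euler Beta integrals, and read off a quantitative threshold by comparing constants. We also use Pohozaev identities, with two further ingredients.

First, the dilation field is replaced by $x\log|x|$ in the ball and by $|x|^{-\kappa}x$ in $\R^N$. These fields stretch the radial direction against the angular ones, and this makes $p_*$ appear. Non-conformal fields were used to detect lower dimensional critical exponents by Passaseo \cite{Pa}, and power-like multipliers are familiar from radial ODEs \cite{ShW}. For Pohozaev identities in integral form see \cite{CDM}.

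Second, we use information on the Green function, which we factorise in Section \ref{secgreen}; here too the constants are Beta functions. In Section \ref{secsign} we show that the remainder has a sign, for two different reasons. Its radial part has a positive kernel and acts on a positive function. Its other spherical harmonic components have positive Fourier transforms. Section \ref{secex} deals with existence, and Sections \ref{secball} and \ref{secliou} contain the proofs of the theorems.

\section{Factorisation of the Green function}\label{secgreen}

The Green function of $(-\Delta)^s$ on the ball of radius $\rho$ is \cite{BGR,Bucur}
\begin{equation}\label{green}
G_\rho(x,y)=\frac{c_{N,s}}{|x-y|^{2\nu}}\int_0^{r_\rho}\frac{r^{s-1}\dif r}{(1+r)^{N/2}},\qquad r_\rho=\frac{(\rho^2-|x|^2)(\rho^2-|y|^2)}{\rho^2|x-y|^2},
\end{equation}
and $G_\infty=\lim_{\rho\to\infty}G_\rho$ is the Riesz kernel. Solutions of \eqref{P} are exactly the bounded positive solutions of $u=\int_BG_1(\cdot,y)|y|^\alpha u^p\dif y$.

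Solutions of \eqref{E} satisfy the same equation with $G_\infty$ and $\R^N$; see \cite{DQ}. We recall the reason. By the maximum principle on large balls, $u$ dominates the Riesz potential of $|x|^\alpha u^p$. The difference is nonnegative and $s$-harmonic in $\R^N$, hence constant \cite{BKN}. The constant is zero, because otherwise the potential would be infinite.

For $\tau>0$ let
\[
P_\tau(\omega,\tilde\omega)=\frac{1-e^{-2\tau}}{|\omega-e^{-\tau}\tilde\omega|^N}
\]
be the Poisson kernel. The associated operators form a semigroup of self-adjoint Markov operators on $\Sph$, and $P_\tau$ multiplies spherical harmonics of degree $\ell$ by $e^{-\ell\tau}$. For radial functions, the next lemma is a form of the Wiener--Hopf factorisation in \cite{CPP}. The Gamma quotients to which it leads are the known symbols of $(-\Delta)^s$ on the cylinder \cite{DG}.

\begin{lem}\label{factor}
There is $c_0>0$ such that, with $g(\tau)=c_0e^{-\nu\tau}(1-e^{-2\tau})^{s-1}$, for $R\in\{1,\infty\}$ and distinct points $x=e^{-t}\omega$, $y=e^{-\tilde t}\tilde\omega$ of norm less than $R$,
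\[
|\Sph|\,(|x||y|)^\nu G_R(x,y)=\int_{-\log R}^{\min\{t,\tilde t\}}g(t-\sigma)\,g(\tilde t-\sigma)\,P_{t+\tilde t-2\sigma}(\omega,\tilde\omega)\dif\sigma .
\]
\end{lem}

\begin{proof}
With $\delta=|x||y|/\rho^2$ we have
\[
1+r_\rho=\frac{\rho^2|\omega-\delta\tilde\omega|^2}{|x-y|^2},\qquad\rho\,\partial_\rho r_\rho=\frac{2\rho^2(1-\delta^2)}{|x-y|^2}.
\]
When \eqref{green} is differentiated in $\rho$ the powers of $|x-y|$ cancel, and
\[
\rho\,\partial_\rho G_\rho(x,y)=2c_{N,s}\,\rho^{-2\nu}\Big(1-\frac{|x|^2}{\rho^2}\Big)^{s-1}\Big(1-\frac{|y|^2}{\rho^2}\Big)^{s-1}\frac{1-\delta^2}{|\omega-\delta\tilde\omega|^N}.
\]
Since $G_\rho(x,y)=0$ at $\rho=\max\{|x|,|y|\}$, it remains to integrate in $\sigma=-\log\rho$.
\end{proof}

Define
\[
TF(\sigma,\cdot)=\int_0^\infty g(\tau)\,P_\tau F(\sigma+\tau,\cdot)\dif\tau .
\]
As $g\in L^1(0,\infty)$, the operator $T$ is bounded on $L^q(\cC_+)$ for $1\leq q\leq\infty$. By Lemma \ref{factor} and the semigroup property, problem \eqref{P} reads
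\begin{equation}\label{Pcyl}
v=T^*TF\quad\text{on }\cC_+ ,
\end{equation}
where $T^*$ is the adjoint in $L^2(\cC_+)$. Equation \eqref{E} reads
\begin{equation}\label{Ecyl}
v(t,\omega)=\int_\cC\cK(t-\tilde t,\omega\cdot\tilde\omega)F(\tilde t,\tilde\omega)\dif\tilde t\dif\tilde\omega,\qquad\cK(\tau,\omega\cdot\tilde\omega)=c\,(2\cosh\tau-2\,\omega\cdot\tilde\omega)^{-\nu}.
\end{equation}
We write $\cK_\tau=\partial_\tau\cK$ and observe that
\begin{equation}\label{Ktau}
\nu\tanh\frac\tau2\leq-\frac{\cK_\tau}{\cK}\leq\nu\coth\frac\tau2\qquad\text{for }\tau>0 .
\end{equation}

On spherical harmonics of degree $\ell$ the operator $T$ acts as $T_{g_\ell}$, where $g_\ell(\tau)=e^{-\ell\tau}g(\tau)$. The kernel $\cK(\tau,\cdot)$ acts as multiplication by $K_\ell(\tau)=\int_0^\infty g_\ell(\sigma)g_\ell(\sigma+|\tau|)\dif\sigma$. Set
\[
\lambda_j=\frac N2+\ell+2j,\qquad j=0,1,2,\dots
\]
The substitution $y=e^{-2\tau}$ gives a Beta integral, and Euler's product for $\Gamma$ yields
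\begin{equation}\label{ghat}
\hat g_\ell(z)=\frac{c_0}2\,\mathrm B\Big(\frac{z+\nu+\ell}2,s\Big)=\hat g_\ell(0)\prod_{j\geq0}\frac{1+z/(\lambda_j+s)}{1+z/(\lambda_j-s)},\qquad\Re z>-(\nu+\ell).
\end{equation}
Moreover $\hat K_\ell(z)=\hat g_\ell(z)\hat g_\ell(-z)$ for $|\Re z|<\nu+\ell$. The same substitution and Euler's integral for the hypergeometric function give
\begin{equation}\label{Khyp}
K_\ell(\tau)=\frac{c_0^2}2\,\mathrm B(\nu+\ell,s)\,e^{-(\nu+\ell)|\tau|}\;{}_2F_1\Big(1-s,\nu+\ell;\frac N2+\ell;e^{-2|\tau|}\Big).
\end{equation}
In particular $K_\ell$ is even and decreasing in $|\tau|$, and $K_\ell+|K_\ell'|\leq C_\ell e^{-(\nu+\ell)|\tau|}$ for $|\tau|\geq1$.

\section{Sign estimates for the kernels}\label{secsign}

\subsection*{Estimate for the ball}

\begin{lem}\label{lemw}
For every $\ell\geq0$ there is a positive function $w_\ell$ on $(0,\infty)$, with integral $s$, such that
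\begin{equation}\label{gw}
(\tau g_\ell)'=s\,g_\ell-g_\ell*w_\ell .
\end{equation}
If $\frac N2+\ell\geq2$, in particular if $\ell\geq1$, then $\Re\hat w_\ell(i\xi)>0$ for all $\xi\in\R$.
\end{lem}

\begin{proof}
Let
\[
k(\tau)=\sum_{j\geq0}\big(e^{-(\lambda_j-s)\tau}-e^{-(\lambda_j+s)\tau}\big)=e^{-(\lambda_0-1)\tau}\,\frac{\sinh s\tau}{\sinh\tau}.
\]
Since $\lambda_0\geq1$, this function decreases from $s$ to $0$ and has negative derivative. Set $w_\ell=-k'$. The logarithmic derivative of \eqref{ghat} gives $-\hat g_\ell'=\hat k\,\hat g_\ell$, that is $\tau g_\ell=g_\ell*k$. Differentiating, we get \eqref{gw}.

Since $\hat w_\ell(z)=s-z\hat k(z)$, we have
\[
\Re\hat w_\ell(i\xi)=s-\sum_{j\geq0}\frac{4s\lambda_j\xi^2}{(\xi^2+\lambda_j^2+s^2)^2-4s^2\lambda_j^2}.
\]
Suppose $\lambda_0\geq2$ and put $Z_j=\xi^2+(\lambda_j-1)^2-1+s^2>\xi^2$. Then
\[
Z_{j+1}-Z_j=4\lambda_j,\qquad Z_jZ_{j+1}=(\xi^2+\lambda_j^2+s^2)^2-4\lambda_j^2 .
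\]
So the $j$-th term of the series is at most $s\xi^2(Z_j^{-1}-Z_{j+1}^{-1})$, and the sum is at most $s\xi^2/Z_0<s$.
\end{proof}

In the rest of this section $s<1/2$. For $\kappa>0$ we consider the kernel
\begin{equation}\label{defM}
\cM=-\frac2\kappa\sinh\Big(\frac{\kappa\tau}2\Big)\cK_\tau-(1-2s)\cosh\Big(\frac{\kappa\tau}2\Big)\cK .
\end{equation}
Its component of degree $\ell$, denoted by $M_\ell(\tau)$, is obtained by replacing $\cK$ with $K_\ell$. It is even in $\tau$. By \eqref{Ktau}, $|\cM|\leq C\cK$ for bounded $\tau$.

\subsection*{Estimate for the radial component}

\begin{lem}\label{lemrad}
If $2\leq\kappa\leq\kappa_*$, then $M_0(\tau)>0$ for all $\tau\neq0$.
\end{lem}

\begin{proof}
Let $\tau>0$. By \eqref{Khyp} and Euler's transformation,
\[
K_0(\tau)=c\,e^{-\nu\tau}(1-e^{-2\tau})^{2s-1}\,{}_2F_1\Big(s,\frac N2-1+s;\frac N2;e^{-2\tau}\Big).
\]
The last factor is a power series in $e^{-2\tau}$ with positive coefficients. Hence
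\[
-\frac{K_0'}{K_0}>\nu+(1-2s)\frac2{e^{2\tau}-1}\geq(1-2s)\Big(\frac\kappa2+\frac\kappa{e^{\kappa\tau}-1}\Big)=(1-2s)\,\frac\kappa2\coth\frac{\kappa\tau}2 .
\]
Here we used $2\nu=(1-2s)\kappa_*$ and the fact that $y/(e^y-1)$ is decreasing. This is the claim.
\end{proof}

\subsection*{Estimate for the nonradial components}

\begin{lem}\label{lemnonrad}
If $2\leq\kappa\leq\kappa_0$ and $\ell\geq1$, then $M_\ell\in L^1(\R)$ and $\hat M_\ell(i\xi)\geq0$ for all $\xi\in\R$.
\end{lem}

\begin{proof}
Set $\mu=\kappa/2$. As $\lambda_0-1\geq N/2$, the assumptions give
\begin{equation}\label{mu}
1\leq\mu^2\leq(\lambda_0-1)^2+1-s^2<(\lambda_0-s)^2=(\nu+\ell)^2 .
\end{equation}
Thus $M_\ell\in L^1(\R)$. By evenness and continuity we may assume $\xi>0$. Put $z=\mu+i\xi$. Integrating by parts, with no contribution from $\tau=0$ because $K_\ell=O(|\tau|^{2s-1})$, we find
\[
\hat M_\ell(i\xi)=2s\Re\hat K_\ell(z)-\frac\xi\mu\Im\hat K_\ell(z).
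\]
It is therefore enough to prove that
\begin{equation}\label{arg}
0\leq\arg\hat K_\ell(z)\leq\arctan\frac{2s\mu}\xi .
\end{equation}

Let $Y_j=\lambda_j^2-\mu^2+\xi^2$. The numbers $(\lambda_j\pm s)^2-z^2$ have positive real parts $Y_j+s^2\pm2s\lambda_j$ and imaginary part $-2\mu\xi$. By \eqref{ghat},
\[
\arg\hat K_\ell(z)=\sum_{j\geq0}\arg\frac{(\lambda_j+s)^2-z^2}{(\lambda_j-s)^2-z^2}=\sum_{j\geq0}\arctan\frac{8s\lambda_j\mu\xi}{D_j},
\]
where
\[
D_j=(Y_j+s^2)^2-4s^2\lambda_j^2+4\mu^2\xi^2 .
\]
We compare this with a telescoping series. Set
\[
Z_j=(\lambda_j-1)^2+1-s^2-\mu^2+\xi^2,\qquad\Psi_j=\arctan\frac{2s\mu\xi}{Z_j}.
\]
By \eqref{mu}, $Z_j\geq\xi^2$. Since $Z_{j+1}-Z_j=4\lambda_j$, we have
\[
\Psi_j-\Psi_{j+1}=\arctan\frac{8s\lambda_j\mu\xi}{\widetilde D_j},
\]
where
\[
\widetilde D_j=Z_jZ_{j+1}+4s^2\mu^2\xi^2=(Y_j+2-s^2)^2-4\lambda_j^2+4s^2\mu^2\xi^2>0 .
\]
Finally,
\[
D_j-\widetilde D_j=4(1-s^2)(\lambda_j^2+\mu^2\xi^2-Y_j-1)=4(1-s^2)(\mu^2-1)(1+\xi^2)\geq0 .
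\]
Hence $0\leq\arg\hat K_\ell(z)\leq\Psi_0$, and \eqref{arg} follows from $Z_0\geq\xi^2$.
\end{proof}

\section{Radial solutions for $p<p_*$}\label{secex}

\begin{prop}\label{propex}
Let $p<p_*$. If $p<p_\alpha$, then \eqref{P} has a radial solution. If $p=p_\alpha$, then \eqref{E} has a radial solution with $u\leq C(1+|x|)^{2s-N}$.
\end{prop}

\begin{proof}
Let $q=p+1$ and $q'=q/p<2$. The condition $p<p_*$ means $(1-2s)q<2$. We have $g\in L^m$ whenever $m\geq1$ and $(1-s)m<1$. By Young's inequality, $T_g$ is bounded from $L^{q'}$ to $L^2$, and $K_0\in L^1\cap L^r$ for some finite $r>q/2$. Moreover, approximating $g$ by continuous functions of compact support, we see that $h\mapsto T_g(\varphi h)$ is compact from $L^{q'}$ to $L^2$ if $\varphi$ is bounded and vanishes at infinity.

\medskip
\noindent{\it Step 1: maximisers.} If $p<p_\alpha$, then $\beta>0$. So $\|T_g(e^{-\beta t/q}h)\|_{L^2(0,\infty)}$ attains its maximum on the unit ball of $L^{q'}(0,\infty)$, at some $h\geq0$.

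If $p=p_\alpha$, we maximise $\|T_gh\|^2_{L^2(\R)}=\int h\,(K_0*h)$ on the unit ball of $L^{q'}(\R)$. By the Riesz rearrangement inequality there is a maximising sequence $h_n\geq0$ of even functions, nonincreasing in $|t|$. Then $h_n\leq|t|^{-1/q'}$, so $\|h_n\|_{L^2(\{|t|>R\})}\to0$ as $R\to\infty$, uniformly in $n$. As $T_g$ is bounded on $L^2$, the sequence $(T_gh_n)$ is precompact in $L^2$. A weak limit of $(h_n)$ is thus a maximiser.

In both cases the Euler--Lagrange equation shows that a multiple $v\in L^q$ of $T_g^*T_g(e^{-\beta t/q}h)$ is a positive solution of \eqref{Pcyl}, respectively \eqref{Ecyl}, with $F=e^{-\beta t}v^p$. Extending $v$ by zero in the first case, we have
\[
0\leq v\leq K_0*v^p\quad\text{on }\R .
\]

\noindent{\it Step 2: decay.} If $v\in L^m$ with $m\geq q$, Young's inequality either gives $v\in L^\infty$ or lowers $1/m$ by
\[
1-\frac1r-\frac{p-1}m\geq\frac2q-\frac1r>0 .
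\]
After finitely many steps $v$ is bounded. Then $K_0*v^p$, and so $v$, tends to zero at infinity.

Fix $\gamma\in(\nu/p,\nu)$ and let $\varpi_n=\min\{e^{\gamma|t|},n\}$. Since $\varpi_n(t)\leq e^{\gamma|t-\tilde t|}\varpi_n(\tilde t)$ and $v^{p-1}$ is small at infinity,
\[
\|\varpi_nv\|_\infty\leq\|e^{\gamma|\cdot|}K_0\|_1\,\|\varpi_nv^p\|_\infty\leq\tfrac12\|\varpi_nv\|_\infty+C,
\]
with $C$ independent of $n$. Hence $v\leq Ce^{-\gamma|t|}$. As $p\gamma>\nu$, one more convolution gives $v\leq Ce^{-\nu|t|}$. This is the bound $u\leq C(1+|x|)^{-2\nu}$.
\end{proof}

\section{Pohozaev identities in the ball and proof of Theorem \ref{thmball}}\label{secball}

Let $u$ be a solution of \eqref{P}. We use the following results from \cite[Proposition 1.1 and Section 2]{RS1}. First, $u\in C^s(\R^N)$. Second, a bounded solution of $(-\Delta)^sU=h$ in $B$ satisfies
\[
\|U\|_{C^\gamma(B_{1/2})}\leq C\big(\|U\|_{L^\infty(\R^N)}+\|h\|_{L^\infty(B)}\big)\quad\text{for }\gamma<2s,
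\]
and, if neither $\gamma$ nor $\gamma+2s$ is an integer,
\[
\|U\|_{C^{\gamma+2s}(B_{1/2})}\leq C\big(\|U\|_{L^\infty(\R^N)}+\|U\|_{C^\gamma(B)}+\|h\|_{C^\gamma(B)}\big).
\]
We apply these estimates finitely many times, after rescaling, on balls centred at $x$ of radius comparable to $d(x)=\min\{|x|,1-|x|\}$. This gives $u\in C^1(B\setminus\{0\})$ and $|\nabla u|\leq C/d$. Together with $u\leq C(1-|x|)^s$, it implies
\begin{equation}\label{Fbound}
F\leq Ce^{-(\nu+2s+\alpha)t},\qquad|F_t|\leq C\big(1+t^{s(p-1)-1}\big)e^{-(\nu+2s+\alpha)t}\qquad\text{on }\cC_+ .
\end{equation}
In particular $F_t\in L^1(\cC_+)$ and $F,\,tF_t\in L^2(\cC_+)$.

Let $\{Y\}$ be a real orthonormal basis of spherical harmonics, and let $\ell(Y)$ be the degree of $Y$. Denote by $\phi_Y(\sigma)$ the coefficients of $\Phi=TF$ in this basis.

\begin{lem}\label{lempoh}
With all integrals over $\cC_+$ unless otherwise indicated,
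\begin{equation}\label{poh1}
\frac\beta{p+1}\int Fv=\frac12\int_{\Sph}\Phi(0,\omega)^2\dif\omega
\end{equation}
and
\begin{equation}\label{poh2}
\Big(\frac p{p+1}-\frac12-s\Big)\int Fv+\frac\beta{p+1}\int tFv+\sum_Y\int_0^\infty\phi_Y\,T_{w_{\ell(Y)}}\phi_Y\dif\sigma=0 .
\end{equation}
\end{lem}

\begin{proof}
Since $F=e^{-\beta t}v^p$, we have
\[
F_tv=\frac p{p+1}\,\partial_t(Fv)-\frac\beta{p+1}\,Fv .
\]
The function $Fv$ vanishes at $t=0$ and decays exponentially. Therefore
\begin{equation}\label{lhs}
\int F_tv=-\frac\beta{p+1}\int Fv,\qquad\int tF_tv=-\frac p{p+1}\int Fv-\frac\beta{p+1}\int tFv .
\end{equation}
On the other hand, by \eqref{Pcyl}, $\int F_tv=\int\Phi\,TF_t=\int\Phi\,\Phi_\sigma$. This gives \eqref{poh1}.

Next fix $Y$, of degree $\ell$. Let $f(t)$ be the corresponding coefficient of $F$, so that $\phi=\phi_Y=T_{g_\ell}f$. Writing $t=\sigma+\tau$, integrating by parts in $\tau$ and using \eqref{gw}, we obtain for $\sigma>0$
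\[
T_{g_\ell}(tf')=\sigma\phi'-T_{(\tau g_\ell)'}f=\sigma\phi'-s\phi+T_{w_\ell}\phi .
\]
All the terms belong to $L^2(0,\infty)$. Since $\phi$ is bounded and decays exponentially, $\int_0^\infty\sigma\phi\phi'=-\frac12\int_0^\infty\phi^2$. We multiply by $\phi$, integrate, and sum over $Y$. The sum converges because $\|T_{w_\ell}\|_{L^2\to L^2}\leq s$. As $\int\Phi^2=\int Fv$, we get
\[
\int tF_tv=\int\Phi\,T(tF_t)=-\Big(\frac12+s\Big)\int Fv+\sum_Y\int_0^\infty\phi_Y\,T_{w_{\ell(Y)}}\phi_Y\dif\sigma .
\]
Comparison with \eqref{lhs} yields \eqref{poh2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmball}]
Existence is contained in Proposition \ref{propex}. Conversely, let $u$ be a solution. Since $\Phi(0,\cdot)>0$, identity \eqref{poh1} gives $\beta>0$, that is $p<p_\alpha$.

Now consider the sum in \eqref{poh2}. For $Y=1$, both $\phi_Y$ and $w_0$ are positive, and so is the corresponding term. For $\ell=\ell(Y)\geq1$ we extend $\phi_Y$ by zero to $\R$. By Plancherel's theorem and Lemma \ref{lemw},
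\[
\int_0^\infty\phi_Y\,T_{w_\ell}\phi_Y\dif\sigma=\frac1{2\pi}\int_\R\Re\hat w_\ell(i\xi)\,|\hat\phi_Y(i\xi)|^2\dif\xi\geq0 .
\]
Hence the first term in \eqref{poh2} is negative. This means $\frac p{p+1}<\frac12+s$, that is $p<p_*$.
\end{proof}

\begin{remark}
If $N\geq4$, the Fourier inequality of Lemma \ref{lemw} also covers $\ell=0$, so the sign of $u$ plays no role in \eqref{poh2}. In these dimensions, for $p_*\leq p\leq p_\alpha$, the Dirichlet problem for $(-\Delta)^su=|x|^\alpha|u|^{p-1}u$ in $B$ has no bounded solution other than zero.
\end{remark}

\section{Liouville theorems: Proofs of Theorems \ref{thmcrit} and \ref{thmliou}}\label{secliou}

Throughout this section $s<1/2$, $\alpha\geq\alpha_*$ and $p\geq p_\alpha$, so that $p\geq p_*$ and $\beta\leq0$. We assume that $u$ solves \eqref{E}. By the local regularity of Riesz potentials, $u\in C^1(\R^N\setminus\{0\})$. As $u$ is bounded near the origin,
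\begin{equation}\label{origin}
v\leq Ce^{-\nu t},\qquad F\leq Ce^{-(\nu+2s+\alpha)t},\qquad Fv\leq Ce^{-(N+\alpha)t}\qquad\text{for }t\geq0 .
\end{equation}
We fix a number $\kappa$ such that
\begin{equation}\label{kappa}
2\leq\kappa\leq\kappa_*,\qquad\kappa_*(p-p_\alpha)\leq\kappa\,(p-p_*).
\end{equation}
The second condition is equivalent to
\begin{equation}\label{kappa2}
\frac2{p+1}\Big(1+\frac{|\beta|}\kappa\Big)\leq1-2s .
\end{equation}
For two points $\zeta=(t,\omega)$ and $\tilde\zeta=(\tilde t,\tilde\omega)$ of $\cC$ we write
\[
\tau=t-\tilde t,\qquad\tilde F=F(\tilde\zeta),\qquad\dif\Pi=F\tilde F\dif\zeta\dif\tilde\zeta,\qquad\langle\tau\rangle=\min\{1,|\tau|\}.
\]
By \eqref{Ktau}, $\langle\tau\rangle|\cK_\tau|\leq C\cK$.

\begin{lem}\label{lempohE}
For every $a\in C^1_c(\R)$,
\[
-\iint\big(a(t)-a(\tilde t)\big)\cK_\tau\dif\Pi=\frac2{p+1}\int_\cC(a'-\beta a)Fv .
\]
\end{lem}

\begin{proof}
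Let $\cK^\varepsilon=c\,(2\cosh\tau-2\omega\cdot\tilde\omega+\varepsilon)^{-\nu}$, and let $v^\varepsilon$ be defined by \eqref{Ecyl} with this kernel. Then $v^\varepsilon\uparrow v$ as $\varepsilon\downarrow0$. Since $|\cK^\varepsilon_\tau|\leq C_\varepsilon\cK^\varepsilon$, we may differentiate under the integral. As $\cK^\varepsilon_\tau$ is odd in $\tau$,
\[
-\int_\cC\partial_t(aF)\,v^\varepsilon=\iint a(t)\cK^\varepsilon_\tau\dif\Pi=\frac12\iint\big(a(t)-a(\tilde t)\big)\cK^\varepsilon_\tau\dif\Pi .
\]
The last integrand is bounded, uniformly in $\varepsilon$, by $C(1_S(t)+1_S(\tilde t))\cK$, where $S=\operatorname{supp}a$. This function is $\Pi$-integrable because $Fv$ is locally bounded. We let $\varepsilon\to0$ and note that
\[
-\int_\cC\partial_t(aF)\,v=\int_\cC aFv_t=-\frac1{p+1}\int_\cC(a'-\beta a)Fv. \qedhere
\]
\end{proof}

We have no energy bound at infinity. The next lemma provides a substitute, which uses only the positivity of $u$. For $\tau>0$ set
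\[
E=\begin{cases}\langle\tau\rangle\,e^{\kappa t}\,\cK&\text{if }t\leq0,\\ (1+e^{\kappa t-\tau})\,\cK&\text{if }t>0.\end{cases}
\]

\begin{lem}\label{lemE}
We have $\displaystyle\iint_{\tau>0}E\dif\Pi<\infty$.
\end{lem}

\begin{proof}
{\it The region $t\leq0$.} Let
\[
\gamma=\frac{|\beta|}{p-1}=\nu\,\frac{p-p_\alpha}{p-1}.
\]
Then $0\leq\gamma<\nu$, and $2\gamma<\kappa$ by \eqref{kappa2}. For $0<r\leq3$ let $m(r)$ be the integral of $F$ over the set $\{\tilde\zeta:\tau^2+|\omega-\tilde\omega|^2\leq r^2\}$. By \eqref{Ecyl}, $v\geq cr^{-2\nu}m(r)$ on this set. Hence $m(r)\geq ce^{-\beta t}r^N(r^{-2\nu}m(r))^p$, that is
\begin{equation}\label{morrey}
m(r)\leq Ce^{-\gamma t}\,r^{2\nu-\frac{2s}{p-1}} .
\end{equation}
Since $p\geq p_*$, we have $\frac{2s}{p-1}<1$. A dyadic decomposition in $r$ then gives
\[
\int_{|\tau|\leq1}|\tau|\,\cK\tilde F\dif\tilde\zeta\leq Ce^{-\gamma t}.
\]
Taking $r=3$ in \eqref{morrey}, the integral of $F$ over $[t-1,t+1]\times\Sph$ is at most $Ce^{-\gamma t}$. As $\cK\leq Ce^{-\nu|\tau|}$ for $|\tau|\geq1$ and $\gamma<\nu$, it follows that
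\[
\int_\cC\langle\tau\rangle\cK\tilde F\dif\tilde\zeta\leq Ce^{-\gamma t}.
\]
So the region $t\leq0$ contributes at most $C\sum_{j\geq0}e^{-(\kappa-2\gamma)j}<\infty$.

\medskip
\noindent{\it The region $t>0$.} The term $\cK$ contributes at most $\int_{\cC_+}Fv<\infty$. For the other term we claim that
\[
\int_{\tau>0}e^{-\tau}\cK\tilde F\dif\tilde\zeta\leq Ce^{-(\nu+s)t}.
\]
The part where $\tilde t\leq0$ is at most $e^{-t}v\leq Ce^{-(\nu+1)t}$. Where $0<\tilde t<t$, we have $\tilde F\leq Ce^{-(\nu+s)t}e^{(\nu+s)\tau}$ by \eqref{origin}, and $e^{(\nu+s-1)\tau}\cK$ is integrable over $\tau>0$. This proves the claim. Finally, $\kappa\leq\kappa_*\leq N+\alpha$, so \eqref{origin} gives $e^{\kappa t}e^{-(\nu+s)t}F\leq Ce^{-st}$, which is integrable.
\end{proof}

Fix a smooth nondecreasing function $\chi_0$ with $\chi_0=0$ on $(-\infty,0]$ and $\chi_0=1$ on $[1,\infty)$. For $L\geq2$ set
\[
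\chi(t)=\chi_0(t+L),\qquad\eta(t)=1-\chi_0(t-L),\qquad\theta=\chi\eta,\qquad H_L=e^{\kappa t/2}\,\theta F .
\]

\begin{prop}\label{propmain}
With $\cM$ as in \eqref{defM},
\[
\limsup_{L\to\infty}\iint\cM(\tau,\omega\cdot\tilde\omega)\,H_L(\zeta)H_L(\tilde\zeta)\dif\zeta\dif\tilde\zeta\leq0 .
\]
\end{prop}

\begin{proof}
For two functions $a,b$ on $\R$ and for $\tau>0$ write
\[
W[a,b]=-2\big(a(t)-a(\tilde t)\big)\cK_\tau-(1-2s)\big(b(t)+b(\tilde t)\big)\cK .
\]
Then $W_0:=W[e^{\kappa t}/\kappa,e^{\kappa t}]=2e^{\kappa(t+\tilde t)/2}\cM$. So the integral in the statement equals
\[
\iint_{\tau>0}\theta(t)\theta(\tilde t)\,W_0\dif\Pi .
\]

Take $b=e^{\kappa t}\chi^2$ and $a(t)=\int_{-\infty}^tb$. Since $\chi$ is nondecreasing, $0\leq a\leq b/\kappa$. Since $\eta'\leq0$, inequality \eqref{kappa2} gives
\[
\frac2{p+1}\big((a\eta)'-\beta a\eta\big)\leq(1-2s)\,b\eta .
\]
Lemma \ref{lempohE}, applied to $a\eta$, and \eqref{Ecyl} now yield
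\begin{equation}\label{Wneg}
\iint_{\tau>0}W[a\eta,b\eta]\dif\Pi\leq0 .
\end{equation}
Set $\mathcal R=W[a\eta,b\eta]-\theta(t)\theta(\tilde t)W_0$. Then $\mathcal R=0$ if $1-L\leq\tilde t<t\leq L$. We claim that $\mathcal R\geq-CE$ whenever $\tau>0$, with $C$ independent of $L$.

\medskip
\noindent{\it Case 1: $t\leq0$.} Here $\eta=1$ at both points. On $[\tilde t,t]$ the function $\chi^2$ differs from $\chi(t)\chi(\tilde t)$ by at most $C\langle\tau\rangle$. Moreover $\int_{\tilde t}^te^{\kappa\sigma}\dif\sigma\leq\langle\tau\rangle e^{\kappa t}$. Hence
\[
|\mathcal R|\leq C\langle\tau\rangle e^{\kappa t}\big(\langle\tau\rangle|\cK_\tau|+\cK\big)\leq CE .
\]

\noindent{\it Case 2: $t>0$ and $\tau\leq1$.} Both $|W[a\eta,b\eta]|$ and $|W_0|$ are at most $Ce^{\kappa t}\cK\leq CE$.

\medskip
\noindent{\it Case 3: $t>0$ and $\tau>1$.} Now $|\cK_\tau|\leq C\cK$, $b(t)=e^{\kappa t}$ and $|a(t)-e^{\kappa t}/\kappa|\leq1$. Also $a(\tilde t)$ and $b(\tilde t)$ are at most $e^{\kappa\tilde t}\leq e^{\kappa t-\tau}$. Put
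\[
Q=e^{\kappa t}\Big(-\frac2\kappa\,\cK_\tau-(1-2s)\cK\Big).
\]
Then $W[a\eta,b\eta]=\eta(t)Q+O(E)$ and $W_0=Q+O(E)$, so that
\[
\mathcal R=\eta(t)\big(1-\theta(\tilde t)\big)Q+O(E).
\]
By \eqref{Ktau} and $2\nu/\kappa\geq1-2s$ we have $Q\geq-Ce^{\kappa t-\tau}\cK\geq-CE$. The claim follows.

\medskip
From \eqref{Wneg} and the claim,
\[
\iint_{\tau>0}\theta(t)\theta(\tilde t)\,W_0\dif\Pi\leq C\iint_{\{\tau>0\}\cap(\{\tilde t<1-L\}\cup\{t>L\})}E\dif\Pi .
\]
By Lemma \ref{lemE}, the right hand side tends to zero as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmliou}]
For $1<p<p_\alpha$, equation \eqref{E} has no solution by \cite{DQ}. Let then $p\geq p_\alpha$, and suppose that $u$ is a solution. In case (i) take $\kappa=\kappa_*$. In case (ii) take $\kappa=\min\{\kappa_0,\kappa_*\}$. Both choices satisfy \eqref{kappa}, because $p_\alpha\geq p_*$ and, in case (ii), $p\leq\bar p$.

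The function $H_L$ is bounded and has compact support, and $\cM$ is locally integrable on $\cC$. Denoting by $H_{L,Y}$ the spherical harmonic coefficients of $H_L$, we may therefore write
\[
\iint\cM\,H_L(\zeta)H_L(\tilde\zeta)\dif\zeta\dif\tilde\zeta=\sum_Y\iint_{\R^2}M_{\ell(Y)}(t-\tilde t)\,H_{L,Y}(t)H_{L,Y}(\tilde t)\dif t\dif\tilde t .
\]
The terms with $\ell(Y)\geq1$ vanish in case (i). In case (ii) they are nonnegative, by Lemma \ref{lemnonrad} and Plancherel's theorem.

Let $\overline F(t)>0$ be the average of $F$ over $\Sph$. By Lemma \ref{lemrad}, the term with $Y=1$ is at least
\[
\int_0^1\!\!\int_0^1M_0(t-\tilde t)\,\overline F(t)\overline F(\tilde t)\dif t\dif\tilde t>0 .
\]
This number does not depend on $L$, which contradicts Proposition \ref{propmain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcrit}]
If $\alpha<\alpha_*$, then $p_\alpha<p_*$ and Proposition \ref{propex} applies. If $\alpha\geq\alpha_*$, then $p_\alpha\leq\bar p$ and Theorem \ref{thmliou}(ii) applies.
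\end{proof}

\section{Final remarks and related problems}

We close with some questions that our arguments do not decide.
\begin{itemize}
\item Does Theorem \ref{thmliou}(ii) hold for all $p>1$ and all $s<1/2$? The constant $\kappa_0$ is probably not optimal in Lemma \ref{lemnonrad}. However, $M_1$ grows exponentially once $\kappa>N+2-2s$, so a further idea is needed for $s$ near $1/2$.
\item For $s<1/2$ and $0<\alpha<\alpha_*$, for which $p>p_\alpha$ is \eqref{E} solvable?
\item Do \eqref{P} and \eqref{E} have solutions which are singular on a sphere, in the ranges where regular solutions have been excluded?
\item How do radial solutions of \eqref{P} behave as $p\uparrow p_*$, when $\alpha>\alpha_*$?
\item What is the existence range for $N=1$? In that dimension the function $k$ in the proof of Lemma \ref{lemw} is not monotone for even solutions.
\end{itemize}

\end{document}
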